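# A knotted sphere with infinitely many minimal bridge trisections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joseph, Meier, Miller and Zupan found 2-knots with two non-isotopic minimal bridge trisections. We construct 2-knots, and knotted surfaces of every genus, each of which has infinitely many pairwise non-diffeomorphic minimal bridge trisections. We also answer their question of whether the sectors of one bridge trisection can carry different Nielsen classes. Finally, for each g ≥ 4 we give a closed 4-manifold with infinitely many non-diffeomorphic trisections of minimal genus g.

## 1. Introduction

We work in the smooth category. A (b; c₁,c₂,c₃)-bridge trisection [MZ1] splits a surface (S⁴,S) into three *sectors* (Xᵢ,Dᵢ). Here Dᵢ is a trivial system of cᵢ disks in the 4-ball Xᵢ, and the sectors meet pairwise in trivial b-strand tangles. Thus

χ(S) = c₁ + c₂ + c₃ − b.

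We write (b;c) when every cᵢ equals c. The least possible b is the *bridge number* of S, and a bridge trisection attaining it is *minimal*.

Two bridge trisections are *diffeomorphic* if a diffeomorphism of (S⁴,S), not necessarily preserving orientations, takes the sectors of one to those of the other in some order. We use the same convention for trisections of closed 4-manifolds. Non-diffeomorphic trisections are in particular non-isotopic.

### Previous results

- Joseph, Meier, Miller and Zupan [JMMZ, §4.4] found infinitely many ribbon 2-knots, each with a *pair* of *non-isotopic* minimal bridge trisections. Their input was a pair of ribbon presentations due to Yasuda.
- For every N there is a 2-knot with at least N inequivalent two-sphere ribbon presentations; see [Y] and the references there.
- For each k ≥ 2, Islambouli [I] found closed 4-manifolds with 2ᵏ−1 non-diffeomorphic trisections of minimal genus 3k. See [IO] and [T] for related results on multisections and relative trisections.
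- Aranda and Engelhardt [AE, Theorem 3.13] found infinite families of non-minimal bridge multisections with at least *four* sectors. These are distinguished by their cross-sections, which for three sectors are always unlinks.

To my knowledge, no knotted surface or closed 4-manifold was known to have infinitely many diffeomorphism types of trisections with the same parameters.

### New results

**Theorem A.** For all n ≥ 3 and g ≥ 0 there is a connected oriented ribbon surface S(n,g) ⊂ S⁴, of genus g and bridge number 3n−2+2g, with infinitely many pairwise non-diffeomorphic (3n−2+2g; n)-bridge trisections. All of them are induced by ribbon presentations.

Taking g = 0 gives infinitely many ribbon 2-knots, each with infinitely many non-diffeomorphic minimal bridge trisections. The first has bridge number 7.

The next theorem answers the final question of [JMMZ].

**Theorem B.** Let K be a two-bridge knot whose double branched cover is L(P,Q), with Q ≢ ±1 mod P. Then Spin(K) has a minimal (4;2)-bridge trisection whose first and third sectors determine different Nielsen classes of generators of the knot group.

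**Theorem C.** For all k ≥ 2 and g ≥ k+2 there is a closed orientable 4-manifold of trisection genus g with infinitely many pairwise non-diffeomorphic (g,k)-trisections.

I do not know whether such infinite families exist with bridge number 4, 5 or 6, or with trisection genus 3. Smaller trisections are standard [MZ1, MZ2].

The use of generating sets to distinguish trisections comes from [I] and [JMMZ]. Our construction adapts to knot groups a conjugation trick behind Brunner's presentations of the Baumslag–Gersten group [Br], and Theorem C uses his presentations directly. The invariant of §3 is in the spirit of the determinant invariants of Lustig and Moriah [LM]. It exploits the fact that the generators are meridians.

## 2. The surfaces

### Ribbon presentations

Let O ⊂ S⁴ be an oriented trivial link of 2-spheres, with standard arcs γᵢ from a base point to its components. The corresponding meridians xᵢ freely generate π₁(S⁴−O). For a word u, write u·xᵢ for the path uγᵢ.

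A *tube*

u·xᵢ ≈ v·xⱼ

is the orientation-compatible 1-handle whose core is homotopic to (uγᵢ)⁻¹(vγⱼ). A list of tubes is a *ribbon presentation*. It determines a surface, whose group has generators xᵢ and one relation u xᵢ u⁻¹ = v xⱼ v⁻¹ for each tube.

The following standard moves preserve the isotopy class of the surface.

- **(M1)** Multiply both sides of a tube on the left by the same word, or replace a word in a tube by one equal to it modulo the relations of the *other* tubes.
- **(M2)** If p is a generator and p ≈ v·xⱼ is a tube, replace a side u·p of another tube by uv·xⱼ.
- **(M3)** Delete a generator p and a tube p ≈ v·xⱼ, provided p has no other occurrence.
- **(M4)** Let y be a generator and h a word not involving y. Replace the letter y by hyh⁻¹ in all words, and then replace each side u·y by uh·y.

Indeed, (M1) and (M2) change one core by a homotopy in the complement of the surface formed by the other tubes, with its endpoints staying on that surface. Such a homotopy does not change the result of attaching an orientation-compatible 1-handle [Bo]. Move (M3) retracts a finger. Move (M4) is induced by the ambient isotopy that shrinks the sphere of y and carries it around a loop in the complement of the other spheres.

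A *meridional basis* of a sector (Xᵢ,Dᵢ) of an oriented surface is a free basis of π₁(Xᵢ−Dᵢ) consisting of one positive meridian of each disk. Its image generates π₁(S⁴−S) [JMMZ, Theorem 4.1]. We use the following result.

**Fact 1** ([JMMZ, §3.4 and §4.4]). A ribbon presentation of a connected surface, with generators x₁,…,xₙ and m tubes, induces an (n+2m; n)-bridge trisection. Its first sector has a meridional basis mapping to (x₁,…,xₙ).

The first assertion is Proposition 3.21 there. The second is established, for all three sectors, in the proof of Proposition 4.6. We need only the first sector, whose disks are the minima of the n spheres.

### The family

Fix n ≥ 3 and g ≥ 0. Let φ be the endomorphism of the free group ⟨x,y⟩ given by

φ(x) = x, φ(y) = yxy⁻¹.

Take generators x, y, z, p, w₄,…,wₙ, and put **ℓ = px²p**. For k ≥ 0, let Pₖ be the ribbon presentation with the following tubes:

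1. p ≈ xp·x;
2. y ≈ ℓyℓᵏ·x;
3. p ≈ zφᵏ(y)x⁻¹·z;
4. wᵢ ≈ xwᵢ·x for 4 ≤ i ≤ n;
5. g trivial tubes x ≈ x.

Tubes 1–4 join the spheres in a tree, so the surface is connected of genus g.

**Lemma 2.** All the Pₖ present the same surface S(n,g), up to isotopy.

*Proof.* Apply (M4) to Pₖ with h = ℓ⁻¹. Tubes 1, 4 and 5 are unchanged. Tube 2 becomes ℓ⁻¹·y ≈ yℓᵏ⁺¹·x, which by (M1) is tube 2 of Pₖ₊₁.

The relation of tube 1 is xpx = pxp. It implies that ℓ commutes with x, since x·pxxp = pxpxp = pxxp·x. The relation of the new tube 2 therefore gives

ℓ⁻¹yℓ = yxy⁻¹ = φ(y).

In tube 3, each letter y of φᵏ(y) has been replaced by ℓ⁻¹yℓ. Modulo the relations of tubes 1 and 2, the resulting word is φᵏ⁺¹(y). One more move (M1) gives Pₖ₊₁. ∎

Using tube 3 and (M1)–(M3), eliminate p from Pₖ. This leaves n generators and n−1+g tubes. Let **𝒯ₖ** be the (3n−2+2g; n)-bridge trisection of S(n,g) given by Fact 1.

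The first sector of 𝒯ₖ gives the generating tuple (x,y,z,w₄,…,wₙ) of the knot group, with defining relations

xpx = pxp, ℓ⁻¹yℓ = yxy⁻¹, xwᵢx = wᵢxwᵢ.  (2.1)

Here p abbreviates the word

p = (zU) z (zU)⁻¹, where U = φᵏ(y)x⁻¹.  (2.2)

The first two relations imply U = ℓ⁻ᵏyℓᵏx⁻¹.

## 3. A diffeomorphism invariant

Let F be a finite field with q elements, and fix t ∈ F∖{0,1}. A *reflection* of Fⁿ is a matrix

r(v,α) = I + (t−1)vα,

where v is a column vector, α is a row vector, and α(v) = 1. The reflection determines (v,α) up to the rescaling (λv, λ⁻¹α). We have

r(v,α)⁻¹ = I + (t⁻¹−1)vα and h r(v,α) h⁻¹ = r(hv, αh⁻¹).

For n reflections rᵢ = r(vᵢ,αᵢ) of Fⁿ, call (αᵢ(vⱼ)) their *Gram matrix*. Its determinant

D(r₁,…,rₙ) = det(α₁,…,αₙ) · det(v₁,…,vₙ)

does not depend on the scalings.

Let (x₁,…,xₙ) generate a group G. For d ∈ F^×, define

ν(d) = #{ρ: G → GLₙ(F) : every ρ(xᵢ) is a reflection and D(ρ(x₁),…,ρ(xₙ)) = d}.

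For a sector of a bridge trisection of a connected oriented surface S, define ν using the image of a meridional basis in G = π₁(S⁴−S).

**Lemma 3.** The function ν does not depend on the meridional basis. If a diffeomorphism of (S⁴,S) takes one sector to another, the two sectors have the same ν.

*Proof.* The automorphisms of a free group that send each basis element to a conjugate of itself are generated by the moves xᵢ ↦ xⱼxᵢxⱼ⁻¹, i ≠ j [H, Mc]. So two meridional bases differ by a permutation and a sequence of these moves and their inverses.

Such a move adds a multiple of vⱼ to vᵢ and a multiple of αⱼ to αᵢ. It therefore preserves D, as does a permutation.

Since S is connected, a diffeomorphism takes a meridional basis either to a meridional basis or to the termwise inverse of one. Inverting all the xᵢ does not change ν. Indeed, replacing ρ by its inverse transpose gives a bijection between the relevant sets of representations, and it transposes the Gram matrix. ∎

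## 4. Computing the invariant

From now on F has odd characteristic, and t satisfies

**t² = t+1 and t⁶ ≠ 1.** Put **θ = −t³.**

Then q > 3 and θ ≠ ±1. We will use

t−1 = t⁻¹, t⁻¹−1 = −t⁻², (t−1)(t⁻¹−1) = θ⁻¹.

**Lemma 4.** Distinct reflections x = r(v,α) and p = r(v′,α′) satisfy xpx = pxp if and only if α(v′)α′(v) = θ. In that case Π = span(v,v′) is a plane complementary to ker α ∩ ker α′, and px²p acts

- by −t on v,
- by θ on Π ∩ ker α,
- trivially on ker α ∩ ker α′.

*Proof.* Put τ = α(v′)α′(v). Expanding gives

xpx − pxp = (t + (t−1)²τ)(x − p).

This vanishes exactly when τ = −t³.

In that case the Gram determinant of the pair is 1−θ ≠ 0, which gives the direct sum decomposition. On Π, the matrix xp has determinant t² and trace 2 + 2(t−1) + (t−1)²θ = t. By Cayley–Hamilton, (xp)³ = θI on Π. Since (xp)³ = x(px²p)x, we get px²p = θx⁻² on Π. ∎

**Proposition 5.** Let n = 3. For the first sector of 𝒯ₖ,

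ν(−θᵏ⁺¹) = 0, and ν(d) = |PGL₃(F)| for every other d ∈ F^×.

*Proof.* Consider a representation by reflections with D ≠ 0, and denote group elements and their images by the same letters. Write x = r(v₁,α₁) and y = r(v₂,α₂). Since D ≠ 0, the vectors v₁, v₂ are independent, and so are α₁, α₂. By (2.2), p is also a reflection.

**Step 1: a normal form for x, y and p.**

We have ℓv₁ = mv₁ and α₁ℓ = mα₁, where there are two possibilities:

- If p = x, then m = t⁴ and ℓ is the identity on ker α₁.
- If p ≠ x, then by Lemma 4, m = −t and ℓ has eigenvalues θ and 1 on ker α₁.

Put a = α₂(v₁), a′ = α₁(v₂) and τ = aa′. The relation ℓ⁻¹yℓ = yxy⁻¹ says that, for some λ ≠ 0,

ℓ⁻¹v₂ = λ(v₁ + (t−1)a v₂) and α₂ℓ = λ⁻¹(α₁ + (t⁻¹−1)a′α₂).  (4.1)

Apply α₁ to the first equation and evaluate the second on v₁. This gives

a′/m = λ(1 + (t−1)τ) and ma = λ⁻¹(1 + (t⁻¹−1)τ).  (4.2)

Multiplying these and rearranging gives (1−τ)(1−τ/θ) = 0. Hence τ ∈ {1,θ}.

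Rescale so that a′ = 1 and a = τ, and put e₁ = v₂ − v₁. This is a nonzero vector in ker α₁. By (4.1) and (4.2), ℓ⁻¹e₁ = λ(t−1)τ e₁. So e₁ is an eigenvector of ℓ with eigenvalue

m(1 + (t−1)τ) / ((t−1)τ).

This equals mt² if τ = 1, and m/t if τ = θ.

If p = x, the eigenvalue is t⁶ or t³, and neither is 1. If p ≠ x and τ = θ, it is −1, which is neither θ nor 1. Therefore p ≠ x, τ = 1, and ℓe₁ = θe₁.

Put e₂ = v₁, and let e₃ span the fixed line of ℓ. We have α₂(e₁) = 0 and α₂(e₂) = 1. Since α₂ ≠ α₁, we can scale e₃ so that α₂(e₃) = 1. Write e¹, e², e³ for the dual basis. By Lemma 4,

x = r(e₂, e²), y = r(e₁+e₂, e²+e³),

p = r(σe₁+e₂, (1−θ)σ⁻¹e¹ + θe²)  (4.3)

for some σ ∈ F^×, and ℓ = diag(θ, −t, 1). A basis giving this normal form is unique up to a common scalar.

Conversely, for every σ ∈ F^× the matrices (4.3) satisfy the first two relations of (2.1). The first follows from Lemma 4. The second follows from (4.1), which holds with λ = −t⁻².

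So ν(d) is |PGL₃(F)| times the number of reflections z such that D(x,y,z) = d and (zU)z(zU)⁻¹ has the form of p in (4.3). Here x, y, ℓ and U = ℓ⁻ᵏyℓᵏx⁻¹ are fixed matrices, independent of σ.

**Step 2: solving for z.**

We have ℓ⁻ᵏyℓᵏ = r(ξe₁+e₂, e²+ηe³), where ξ = t⁻²ᵏ and η = (−t)⁻ᵏ. Hence U = I+N, with

Ne₁ = 0, Ne₂ = t⁻²ξe₁, Ne₃ = t⁻¹η(ξe₁+e₂).

In particular N³ = 0 and N²e₃ = −θ⁻ᵏ⁻¹e₁.

Let z = r(v,α). Then D = −e³(v)α(e₁), so we may normalize

v = u₁e₁ + u₂e₂ + e₃.

The vectors v, Nv, N²v form a basis, and α(v) = 1. Thus z is freely parametrized by u₁, u₂ and

a₁ = α(Nv), a₂ = α(N²v).

Since N²v = −θ⁻ᵏ⁻¹e₁, we have

**D = θᵏ⁺¹a₂.**

Fix a₂ ≠ 0. Write (zU)z(zU)⁻¹ = r(v′,α′), where v′ = zUv and α′ = αU⁻¹z⁻¹. This reflection has the required form exactly when

- (i) e³(v′) = 0,
- (ii) e¹(v′)α′(e₁) = 1−θ,
- (iii) α′(e₃) = 0.

Now v′ = v + Nv + (t−1)(1+a₁)v. So (i) is equivalent to a₁ = −t², and then v′ = Nv.

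Assume this, and put h = α(U⁻¹v) = 1 + t² + a₂. Then α′ = αU⁻¹ − t⁻²hα, which gives

α′(v) = h/t, α′(Nv) = 1, α′(N²v) = −t⁻²a₂(1+a₂).  (4.4)

In particular α′(e₁) = t⁻²θᵏ⁺¹a₂(1+a₂).

If a₂ = −1, then α′(e₁) = 0, so (ii) fails and there is no solution.

Otherwise α′(e₁) is nonzero and independent of u₁ and u₂. Since e¹(v′) = t⁻¹ξη + t⁻²ξu₂, condition (ii) has exactly one solution u₂. The last two equations of (4.4) then determine α′(e₂) independently of u₁. Condition (iii) reads

h/t − u₁α′(e₁) − u₂α′(e₂) = 0,

and has exactly one solution u₁.

So there is exactly one z if d ≠ −θᵏ⁺¹, and none if d = −θᵏ⁺¹. ∎

**Proposition 6.** Let n ≥ 3, and put dₖ = −θᵏ⁺¹(1−θ)ⁿ⁻³. For the first sector of 𝒯ₖ, the function ν is constant on F^×∖{dₖ} and takes a strictly smaller value at dₖ.

*Proof.* We first express the count in terms of Gram matrices. A word ω in reflections r(vᵢ,αᵢ) with Gram matrix A equals

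I + Σᵢⱼ M(ω,A)ᵢⱼ vᵢαⱼ.

Here the matrices M are defined by M(xᵢ^{±1},A) = (t^{±1}−1)Eᵢᵢ and

M(ωω′,A) = M(ω,A) + M(ω′,A) + M(ω,A) A M(ω′,A).

They involve only the rows and columns of A indexed by letters of ω.

Call an n×n matrix A with diagonal entries 1 *admissible* if M(ω,A) = 0 for each relator ω in (2.1). We allow A to be singular. If A is invertible, then the vᵢ and the αᵢ are bases, so admissibility is equivalent to the relations holding.

Let Cₙ(d) count the admissible matrices with determinant d. Counting representations together with a choice of the vectors vᵢ gives

(q−1)ⁿ ν(d) = |GLₙ(F)| Cₙ(d) for d ≠ 0.

It suffices to prove the assertion for Cₙ. We use induction on n, the case n = 3 being Proposition 5.

Let n ≥ 4, and let A′ be the upper left (n−1)×(n−1) block of A. The first index corresponds to x and the last to wₙ. By Lemma 4, an invertible A is admissible exactly when A′ is admissible and A₁ₙAₙ₁ = θ.

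Fix an admissible A′ and one of the q−1 choices of (A₁ₙ,Aₙ₁). Clear the first row and column of A using the pivot A₁₁ = 1. The remaining matrix has diagonal blocks B and 1−θ. The block B has size n−2, depends only on A′, and satisfies det B = det A′. The off-diagonal row u and column u′ range freely over Fⁿ⁻² as the remaining entries of A vary. Hence

det A = (1−θ) det A′ − u adj(B) u′.

A bilinear form of rank r on Fˢ×Fˢ takes all nonzero values equally often, and takes the value zero q²ˢ⁻ʳ more often. So the distribution of det A is uniform apart from an excess at (1−θ)det A′. When this value is nonzero, adj(B) has full rank and the excess is qⁿ⁻².

Summing over all choices gives, for d ≠ 0,

Cₙ(d) = C + (q−1)qⁿ⁻² Cₙ₋₁(d/(1−θ)),

where C does not depend on d. This completes the induction. ∎

## 5. Proof of Theorem A

**Distinctness.** Let j > k ≥ 0. In the ring ℤ[t] with t = (1+√5)/2, the element

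2(t⁶−1)((−t³)ʲ⁻ᵏ − 1)

is nonzero. Choose a maximal ideal not containing it, and let F be the residue field. This field satisfies the assumptions of §4, and dⱼ ≠ dₖ in F.

By Proposition 6, the functions ν of the first sectors of 𝒯ⱼ and 𝒯ₖ have their unique minima at different points. By Lemma 3, no diffeomorphism of (S⁴,S(n,g)) takes one of these sectors to the other.

Consequently each sector of a given bridge trisection can be carried to the first sector of at most one 𝒯ₖ. So each diffeomorphism class contains at most three of the 𝒯ₖ, and there are infinitely many classes.

**Minimality.** By Proposition 6, the knot group G has a representation ρ to GLₙ(F) that sends positive meridians to reflections and has D ≠ 0. The images of the maps ρ(h)−I, for h ∈ G, therefore span Fⁿ.

The identity hh′−1 = (h−1)h′ + (h′−1) shows that the same span is obtained when h ranges over any generating set. Each meridian contributes only a line, so G cannot be generated by fewer than n meridians.

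Every bridge trisection of S(n,g) thus has all cᵢ ≥ n, and

b = c₁ + c₂ + c₃ − (2−2g) ≥ 3n−2+2g.

The 𝒯ₖ attain this bound. ∎

## 6. Proof of Theorem B

We use the following construction.

**Fact 7** ([MZ1, §3, Lemma 3.2]). Suppose a surface is described by an unlink L with m bands, where L is in b-bridge position and the bands are given by disjoint surface-framed arcs in the bridge sphere. Suppose these arcs, together with a system of shadows for one of the two tangles, form a disjoint union of embedded arcs. Then the surface has a b-bridge trisection with c₂ = b−m. Its first sector consists of the minima and its third sector of the maxima.

**A decomposition into four pieces.** Write (S³,K) = (B₊,τ₊) ∪ (B₋,τ₋). Label the bridge points a, b, e, ∞ so that τ₊ joins a to b and e to ∞, while τ₋ joins b to e and a to ∞.

Delete a small ball about ∞, and mark what remains of each object with °. The bridge sphere becomes a disk Σ°. The spun knot is the double of

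(S³,K)° × I = Y₊ ∪ Y₋, where Y± = (B±,τ±)° × I.

Each Y± is a trivial system of two disks. Its boundary is a union T₀ ∪ T± of trivial 3-strand tangles, where T₀ = (Σ°,{a,b,e}) × I. The three tangles T₀, T₊, T₋ share the boundary sphere Σ′ = ∂(Σ°×I). Its bridge points are a, b, e at level 0 and a′, b′, e′ at level 1.

Since τ± is trivial, Y± has a standard model in which one disk is a product and the other is a single saddle. In this model:

- Y₊ is the trace of a band move from T₀ to T₊. The band is the surface-framed arc δ ⊂ Σ°×0 that is a shadow of the arc of τ₊ from a to b.
- Y₋, read in the other direction, is the trace of a band move from T₋ to T₀. The band is the surface-framed arc ε from e to e′ obtained by doubling an arc from e to ∂Σ° that otherwise misses the shadows of τ₋.

The doubled shadows of τ₋ are shadows of T₋. Together with ε they form the disjoint paths b–e–e′–b′ and a–a′.

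Let Y₊′ and Y₋′ be the pieces in the second half of the double. Build Spin(K) by starting with Y₋, attaching Y₊ along T₀ and Y₋′ along T₋, and capping off with Y₊′. This describes Spin(K) by the unlink L = T₀ ∪ T₋ with the bands δ and ε, where ε is pushed into the ball of T₋. The minima are the disks of Y₋, and the maxima are those of Y₊′.

**The trisection.** Perturb L once near a, so that on the T₋ side a is an endpoint of a new short arc, from a to a₁. The old arc of T₋ now ends at a nearby point a₂.

The short arc and δ lie in a thin collar of Σ′ that misses ε. An isotopy of the ball of T₋, supported in this collar and moving a and a₁, contracts their union along δ into a small neighborhood of b.

After this contraction, ε can be returned to the boundary sphere. The bands and shadows then form the disjoint paths

a₁–a–b–e–e′–b′ and a₂–a′.

Pulling this configuration back by the isotopy verifies the hypothesis of Fact 7. We obtain a (4;2)-bridge trisection with first sector Y₋ and third sector Y₊′, up to collars. It is minimal because the knot group is not cyclic, which forces all cᵢ ≥ 2.

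**The Nielsen classes.** Identify the group of Spin(K) with the group G of K. The first and third sectors give the lower and upper meridian pairs of K, respectively.

Killing the squares of meridians maps G onto the dihedral group of order 2P, whose rotation subgroup is π₁(L(P,Q)). The products of the two pairs represent the cores of the two Heegaard solid tori. Up to order and inversion, these are γ and γ^Q for a generator γ.

For involutions x and y we have [x,y] = (xy)². So the commutators of the two pairs are γ^{±2} and γ^{±2Q}.

The commutator of a pair, up to conjugacy and inversion, is unchanged by Nielsen moves. Since P is odd and Q ≢ ±1 mod P, the two pairs are not Nielsen equivalent. ∎

## 7. Proof of Theorem C

Let Fₖ be the free group on a, s, u₃,…,uₖ. For m a power of 2, put

rₘ = (s⁻¹a⁻ᵐs) a (s⁻¹aᵐs) a⁻².

For k = 2 these give Brunner's presentations [Br].

**Step 1: the manifold does not depend on m.** A finite presentation determines, up to diffeomorphism, a 5-dimensional spin handlebody with handles of index at most 2; compare [AC]. The attaching circles are determined by their homotopy classes. The framings are determined by the spin structure on the 1-handlebody. Any two such spin structures differ by twists of the 1-handles, which act trivially on π₁.

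Handle slides and cancellations show that this manifold is unchanged by three operations:

- applying an automorphism of the free group;
- changing one relator modulo the others;
- eliminating a generator against a relator that contains it exactly once.

In this sense ⟨Fₖ | rₘ⟩ is equivalent to

⟨a, b, s, u₃,…,uₖ | b⁻¹ab = a², b = s⁻¹aᵐs⟩.

Apply the automorphism a ↦ b⁻¹ab. It conjugates the first relator. Modulo that relator, the second relation becomes b = s⁻¹a²ᵐs. So all the rₘ give the same 5-manifold W. Put M = ∂W.

**Step 2: a (k+2,k)-trisection for each m.** Let Σ be the genus k Heegaard surface of #ᵏ(S¹×S²). Represent rₘ by a loop in Σ that misses a point next to its base point. In Σ×I, join the graph of this loop to the vertical arc over that point, using short arcs at the top and bottom. The resulting knot J represents rₘ and meets each handlebody in one trivial arc.

Attach a 2-handle to ♮ᵏ(S¹×B³) along J, with any framing, to get V. The exponent sum of a in rₘ is odd, so H²(V;ℤ/2) = 0 and V is spin. Hence V×I ≅ W, and M is the double of V.

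The double has k 1-handles, two 2-handles attached along J and a meridian μ of J, and k 3-handles [GS, §4.6]. We now find a Heegaard splitting adapted to J ∪ μ.

Add to one handlebody a neighborhood of the arc of J in the other. This gives a genus k+1 splitting H₁ ∪ H₁′ in which J is the core of a solid torus summand of H₁. Take μ to be the belt circle of the new 1-handle, pushed into H₁′ along an annulus A.

Add to H₁ a neighborhood of μ and of a spanning arc of A, and call the result H. The rest of A is a disk in the complement of H, and cutting along it gives a copy of H₁′. So H is one side of a genus k+2 Heegaard splitting, and J and μ are cores of distinct solid torus summands of H.

The standard construction [GK, Lemma 14; MSZ, §4] now applies. Let X₁ be the union of the 0- and 1-handles, let X₂ be H×I together with the 2-handles, and let X₃ be the rest. This is a (k+2,k)-trisection of M.

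Take its connected sum with g−k−2 copies of the genus one trisection of ℂP². We obtain a (g,k)-trisection 𝒮ₘ of the fixed manifold

M′ = M # (g−k−2)ℂP².

The kernel of π₁(X₁) = Fₖ → π₁(M′) is the normal closure of rₘ.

**Step 3: distinctness.** Suppose a diffeomorphism takes the first sector of 𝒮ₘ to that of 𝒮ₘ′. By Magnus's theorem, two elements of a free group with the same normal closure are conjugate up to inversion [LS, §II.5]. So some automorphism of Fₖ takes rₘ to rₘ′ or its inverse.

We claim that rₘ, which has length 2m+7, is a shortest cyclic word in its Aut(Fₖ)-orbit. Its Whitehead graph has 2m−1 edges between a and a⁻¹, two edges between each of a^{±1} and each of s^{±1}, and no others. Thus every vertex v is joined to v⁻¹ by deg(v) edge-disjoint paths.

A Whitehead automorphism with multiplier v changes the cyclic length by the size of a cut separating v from v⁻¹, minus deg(v). So no Whitehead automorphism shortens rₘ, and the claim follows from Whitehead's theorem [LS, §I.4].

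Therefore m = m′. As in §5, each diffeomorphism class contains at most three of the 𝒮ₘ.

**Step 4: minimality.** The group π₁(M′) is the free product of the Baumslag–Gersten group ⟨a,s | r₁⟩ and a free group of rank k−2. The first factor is an HNN extension of the nonabelian group ⟨a,b | b⁻¹ab = a²⟩, so it has rank 2. By Grushko's theorem, π₁(M′) has rank k.

Every (g′; k₁,k₂,k₃)-trisection of M′ therefore has all kᵢ ≥ k. Hence

g′ = χ(M′) − 2 + k₁ + k₂ + k₃ ≥ χ(M′) − 2 + 3k = g. ∎
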